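\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{A short proof of the upper tail bound for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi$ count the $k$-cliques of $G(n,p)$. DeMarco and Kahn proved that for $k\geq 2$, $\eta>0$ and $p\geq n^{-2/(k-1)}$,
$$\Pr(\xi\geq (1+\eta)\E\xi)\leq \exp\left[-\Omega_{\eta,k}\left(\min\{n^2p^{k-1}\log(1/p),\,n^kp^{\binom k2}\}\right)\right],$$
and that the exponent has the right order. We give short proofs of both facts. The upper bound comes from comparing consecutive moments of $\xi$. Its main tool is H\"older's inequality, and one argument covers both terms of the minimum.
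\end{abstract}

\section{Introduction}

Fix a graph $H$ on $k\geq 2$ vertices, and write $\xi_H=\xi_H^{n,p}$ for the number of subgraphs of the binomial random graph $G(n,p)$ that are isomorphic to $H$. The upper tail problem asks for the size of
\begin{equation}\label{tail}
\Pr(\xi_H\geq(1+\eta)\E\xi_H)
\end{equation}
when $\eta>0$ is fixed. Throughout the paper $n\geq k$ and $p\geq n^{-2/(k-1)}$, the threshold for the appearance of $K_k$.

Early work on the problem is surveyed in \cite{JR}. Kim and Vu \cite{KV} (for triangles) and Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} (for all $H$) found the logarithm of \eqref{tail} to within a factor of order $\log(1/p)$. For $H=K_k$ the upper bound of \cite{JOR}, obtained by estimating a high moment of $\xi_H$, is
\begin{equation}\label{jor}
\exp[-\Omega_{\eta,k}(n^2p^{k-1})].
\end{equation}
Chatterjee \cite{Chat} and DeMarco and Kahn \cite{DK3} supplied the missing logarithm for triangles. DeMarco and Kahn \cite{DK} then showed that for every clique the correct exponent is
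$$f(k,n,p):=\min\{n^2p^{k-1}\log(1/p),\ n^kp^{\binom k2}\}.$$
Their proof is an induction on $H$ in a $k$-partite model. It takes \cite{JOR} and \cite{DK3} as inputs, sorts the copies of $H$ into four types, and has separate arguments for $k=4$ and for small $p$.

A second route, which gives more precise information, is due to Harel, Mousset and Samotij \cite{HMS}. For cliques and $p\to0$ they find the asymptotics of the logarithm of \eqref{tail} in two ranges. When $np^{(k-1)/2}\gg(\log n)^{1/(k-2)}$ they reduce to the appearance of a ``core'' and then enumerate cores (for triangles this is short). When $1\ll np^{(k-1)/2}\ll(\log n)^{1/(k-2)}$ they use a separate computation of factorial moments. See \cite{BB,CHMS} for extensions to other $H$.

Here we give direct proofs of the two theorems of \cite{DK}.

\begin{thm}\label{upper}
For every graph $H$ on $k$ vertices, $\eta>0$ and $p\geq n^{-2/(k-1)}$,
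$$\Pr(\xi_H\geq(1+\eta)\E\xi_H)\leq\exp[-\Omega_{\eta,k}(f(k,n,p))].$$
\end{thm}

\begin{thm}\label{lower}
If $H=K_k$, $\eta>0$, $p\geq n^{-2/(k-1)}$ and $(1+\eta)p^{\binom k2}\leq1$, then
$$\Pr(\xi_H\geq(1+\eta)\E\xi_H)\geq\exp[-O_{\eta,k}(f(k,n,p))].$$
\end{thm}

\noindent
{\em Remarks.}
1. In \cite{DK}, Theorem \ref{upper} is stated for $H$ of minimum degree at least $k-2$, and Theorem \ref{lower} for $\eta=1$. The last hypothesis of Theorem \ref{lower}, implicit in \cite{DK}, says only that the event is nonempty.

\mn
2. The proof of Theorem \ref{upper} has no induction on $H$ and no enumeration of cores. It uses neither \eqref{jor} nor the triangle case, and it does not distinguish the two ranges in the definition of $f$.

\mn
3. Several ingredients are borrowed. Bounding the ratio of consecutive moments is the method of \cite{JOR}. The first equality in \eqref{plant} below is the usual size-bias coupling (see \cite{BHJ}, and \cite{GG} for its use in tail bounds). Edges lying in many copies are central to both \cite{DK} and \cite{HMS}. That only stars and complete graphs matter, and that a degree threshold separates them, is familiar from Lubetzky and Zhao \cite{LZ} and from \cite{HMS}; Lemma \ref{count} is a version of this. The step we believe to be new is to require only {\em part} of the planted clique to be present, the part being chosen after looking at the rest of the graph (Lemma \ref{choose}).

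\medskip
Section \ref{Red} reduces Theorem \ref{upper} to a moment bound for cliques, which is proved in Sections \ref{Hol}--\ref{Pchoose}. Theorem \ref{lower} is proved in Section \ref{Plower}, and Section \ref{CR} has two closing comments.

\section{Reduction}\label{Red}

We identify a graph on $[n]$ with its edge set, and ``clique'' means $k$-clique unless another size is given. Write $X(G)$ for the number of cliques of $G$ and $X$ for $X(G(n,p))$. Set
$$r=\tbinom k2,\qquad \mu=\E X=\tbinom nkp^r,\qquad t=\log(e/p),$$
$$M=n^2p^{k-1},\qquad N=\min\{Mt,M^{k/2}\}.$$
Then $1\leq M\leq N$, $f(k,n,p)\leq N$ and
$$\mu\leq n^kp^r=M^{k/2}\leq k^k\mu.$$
Implied constants without subscripts depend only on $k$.

For $k=2$ the variable $\xi_H$ is binomial or constant, and Theorem \ref{upper} follows from Chernoff's bound. So until Section \ref{Plower} we take $k\geq3$.

\begin{prop}\label{compare}
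For every $H$ on $k$ vertices and every positive integer $m$,
$$\E[(\xi_H/\E\xi_H)^m]\leq\E[(X/\mu)^m].$$
\end{prop}

\begin{proof}
Let $H_1,\ldots,H_m$ be independent, uniformly chosen copies of $H$ in $K_n$, and let $\nu_e$ be the number of them containing the edge $e$. Expanding the power shows that the left side is $\E p^{-R}$, where
$$R=\sum_i|H_i|-\Big|\bigcup_iH_i\Big|=\sum_e\max\{\nu_e-1,0\}.$$
Replacing each $H_i$ by the complete graph on its $k$ vertices cannot decrease $R$, and it turns $\E p^{-R}$ into the right side.
\end{proof}

It is therefore enough to bound the moments of $X$.

\begin{thm}\label{moment}
For each $\eps>0$ there is a $\gamma=\gamma(\eps,k)>0$ such that
$$\E X^m\leq((1+\eps)\mu)^m\qquad\text{for } m=\lceil\gamma N\rceil.$$
\end{thm}

\noindent
Indeed, with $\eps=\eta/2$, Markov's inequality and Proposition \ref{compare} bound \eqref{tail} by $\big(\frac{1+\eta/2}{1+\eta}\big)^{\gamma N}$, which gives Theorem \ref{upper}.

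\section{H\"older's inequality}\label{Hol}

A {\em fractional matching} of a graph $J$ on $[j]$ is an assignment of numbers $\lambda_e\geq0$ to its edges with $\sum_{e\ni i}\lambda_e\leq1$ for each vertex $i$. Put $|\lambda|=\sum_e\lambda_e$. Suppose $\omega_1,\ldots,\omega_j$ are independent random variables and $g_e\geq0$ is a function of $(\omega_i)_{i\in e}$. Finner's form of H\"older's inequality \cite{Fin} says that
$$\E\prod_e g_e^{\lambda_e}\leq\prod_e(\E g_e)^{\lambda_e},$$
the products being over edges with $\lambda_e>0$. (To prove it, integrate out the $\omega_i$ one at a time, each time applying H\"older's inequality to the factors that involve $\omega_i$.)

Let $F$ be a graph on $[n]$. Take the $\omega_i$ uniform on $[n]$ and $g_{\{i,i'\}}=\one_{\{\omega_i\omega_{i'}\in F\}}$. We find that the number of homomorphisms from $J$ to $F$ satisfies
\begin{equation}\label{hom}
\hom(J,F)\leq n^j(2|F|/n^2)^{|\lambda|}.
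\end{equation}
Bounds of this kind go back to \cite{Alon,FK,JOR}.

\section{Outline}\label{Out}

We state two deterministic lemmas and deduce Theorem \ref{moment} from them. The letter $K$ will always denote a $k$-subset of $[n]$.

A {\em configuration} in a graph $F$ on $[n]$ is a pair $(K,S)$ with $\emptyset\neq S\sub F\cap\binom K2$, and its {\em weight} is $p^{r-|S|}$. We say $S$ is {\em complete} if $S=\binom K2$, and a {\em star} if it consists of all $k-1$ pairs in $K$ that contain some given vertex. A {\em hub} of $F$ is a vertex of degree greater than $n\sqrt p$. A configuration is {\em cheap} if one of the following holds:
\begin{itemize}
\item[(i)] $S$ is neither a star nor complete;
\item[(ii)] $S$ is a star whose center is not a hub of $F$;
\item[(iii)] $S$ is complete and $K$ contains a hub of $F$.
\end{itemize}

\begin{lemma}\label{count}
Suppose $2|F|\leq xM$, and let $y=\max\{x^{1/k},x^k\}$. The configurations in $F$ have total weight $O(y\mu)$, and the cheap ones have total weight $O(\sqrt p\,y\mu)$.
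\end{lemma}

Now let $C=2^{k+1}$ and let $a,b$ be real numbers with $C\leq a\leq b$. For a graph $G$ on $[n]$ put
$$Z(G)=X(G)+b,\qquad G^K=G\cup\tbinom K2,$$
and for $s>0$ let $F_s(G)$ be the set of edges lying in at least $Z(G)/s$ cliques of $G$. Since a clique has $r$ edges,
\begin{equation}\label{few}
|F_s(G)|\leq rs.
\end{equation}

\begin{lemma}\label{choose}
There are sets $S_K=S_K(G)\sub\binom K2$, each determined by $K$ and $G^K$, such that whenever $S_K\sub G$ at least one of the following holds:
\begin{itemize}
\item[{\rm(I)}] $S_K\sub F_a(G)$, and $Z(G^K)\leq e^{C/b}Z(G)$;
\item[{\rm(II)}] $(K,S_K)$ is a cheap configuration in $F_b(G)$ or in $F_{2b}(G)$, and $Z(G^K)\leq e^{C/a}Z(G)$.
\end{itemize}
\end{lemma}

The extra logarithm comes from (II). We will raise $e^{C/a}$ to a power as large as a small multiple of $at$. This costs a small power of $1/p$, which is paid for by the factor $\sqrt p$ in Lemma \ref{count}.

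\begin{proof}[Proof of Theorem \ref{moment}]
Let $\delta\leq1/(4C)$ be a positive constant, to be chosen in terms of $\eps$ and $k$, and let $\gamma=(\delta/C)^k$. If $\delta M<C$, then $\gamma N\leq\gamma M^{k/2}\leq1$, so $m=1$ and there is nothing to prove. Otherwise we may apply Lemma \ref{choose} with
$$a=\delta M,\qquad b=\delta N.$$
Let $G=G(n,p)$ and $Z=Z(G)$, and fix an integer $\ell$ with $0\leq\ell<m$. Then $\ell\leq\delta^2N$, so $\ell/b\leq\delta$ and $\ell/a\leq\delta t$.

Given $G^K$, the set $S_K$ is fixed, while the pairs inside $K$ still belong to $G$ independently with probability $p$. Hence
\begin{equation}\label{plant}
\E[XZ^\ell]=\sum_Kp^r\,\E[Z(G^K)^\ell]=\E\sum_{K:\,S_K\sub G}p^{r-|S_K|}Z(G^K)^\ell .
\end{equation}
We bound the last sum for each fixed $G$.

Consider first the $K$ satisfying (I). Those with $S_K=\emptyset$ have $\sum p^{r-|S_K|}\leq\mu$. The others give configurations in $F_a(G)$, and by \eqref{few} we may use Lemma \ref{count} with $x=2r\delta$. Together these $K$ contribute at most
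$$e^{C\delta}\big(\mu+O(\delta^{1/k}\mu)\big)Z^\ell=(1+O(\delta^{1/k}))\mu Z^\ell .$$
For the $K$ satisfying (II), apply Lemma \ref{count} to $F_b(G)$ and to $F_{2b}(G)$, with $x=4r\delta t$. These $K$ contribute at most
$$e^{C\delta t}\cdot O(\sqrt p\,\delta^{1/k}t^k\mu)\,Z^\ell=O(\delta^{1/k})\mu Z^\ell,$$
because $e^{C\delta t}\leq(e/p)^{1/4}$ and $p^{1/4}t^k=O(1)$.

Since $b\leq\delta M^{k/2}=O(\delta\mu)$, we conclude that
$$\E Z^{\ell+1}=\E[XZ^\ell]+b\,\E Z^\ell\leq(1+O(\delta^{1/k}))\mu\,\E Z^\ell\leq(1+\eps)\mu\,\E Z^\ell$$
for small enough $\delta$. Applying this for $\ell=0,\ldots,m-1$ gives $\E X^m\leq\E Z^m\leq((1+\eps)\mu)^m$.
\end{proof}

\section{Proof of Lemma \ref{count}}\label{Pcount}

Recall that $n^kp^r=M^{k/2}=O(\mu)$, and note that $x^\theta\leq y$ for $1/k\leq\theta\leq k$.

Let $J$ be one of the $O(1)$ nonempty graphs on $[k]$, and let $\lambda$ be a fractional matching of $J$. As $2|F|/n^2\leq xp^{k-1}$, \eqref{hom} shows that the configurations isomorphic to $J$ have total weight at most
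\begin{equation}\label{wt}
p^{r-|J|}\hom(J,F)\leq n^kp^r\cdot x^{|\lambda|}\,p^{(k-1)|\lambda|-|J|}.
\end{equation}
The choice $\lambda\equiv1/(k-1)$ makes the last exponent zero and gives the first assertion. For the second we take the three kinds of cheap configuration in turn.

\mn
(i) Suppose $J$ is neither a star nor complete. We improve on the constant $\lambda$ just used. Let $U$ be the set of vertices of degree $k-1$ in $J$. If some edge misses $U$, double its value. Otherwise $|U|\geq2$, since $J$ is nonempty and not a star. In this case take distinct $u,u'\in U$ and a nonadjacent pair $w,w'$ (necessarily outside $U$), give $uu'$ the value $0$, and double the values of $uw$ and $u'w'$. Either way we have a fractional matching with $(k-1)|\lambda|=|J|+1$, and \eqref{wt} is $O(py\mu)$.

\mn
(ii) With $d$ denoting degree in $F$, the number of these configurations is at most
$$\sum_{v\text{ not a hub}}d(v)^{k-1}\leq xM(n\sqrt p)^{k-2}.$$
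Each has weight $p^{r-k+1}$, so their total weight is at most $xn^kp^rp^{(k-2)/2}=O(\sqrt p\,y\mu)$.

\mn
(iii) There are at most $xM/(n\sqrt p)=x\sqrt M\,p^{(k-2)/2}$ hubs. By \eqref{hom} with $J=K_{k-1}$ and $\lambda\equiv1/(k-2)$, there are at most $(xM)^{(k-1)/2}$ copies of $K_{k-1}$ in $F$. So the number of these configurations, each of weight $1$, is at most $x^{(k+1)/2}M^{k/2}p^{(k-2)/2}=O(\sqrt p\,y\mu)$.\qed

\section{Proof of Lemma \ref{choose}}\label{Pchoose}

Fix $K$ and put $z=Z(G^K)$. In this section $T$ ranges over subsets of $K$ with $2\leq|T|\leq k-1$. Let $c(T)$ be the number of cliques of $G^K$ whose vertex set meets $K$ in exactly $T$. If $\binom T2\sub G$, then all these cliques lie in $G$. Call $T$ {\em $s$-heavy} if $c(T)\geq z/s$. This notion depends only on $K$ and $G^K$, and every $a$-heavy set is $b$-heavy. We use two facts, each valid for $s\in\{a,b\}$.
\begin{itemize}
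\item[(P1)] If $T$ is $s$-heavy and $\binom T2\sub G$, then $\binom T2\sub F_s(G)$.
\item[(P2)] If $\binom T2\sub G$ for every $s$-heavy $T$, then $z\leq\min\{2,e^{C/s}\}Z(G)$.
\end{itemize}
The first holds because $z\geq Z(G)$. For the second, a clique of $G^K$ missing from $G$ is either the clique on $K$ or is counted by $c(T)$ for some $T$ that is not $s$-heavy. Since $1\leq z/b\leq z/s$, this gives $z-Z(G)\leq2^kz/s$. Now use $2^k/s\leq1/2$ and the inequality $(1-u)^{-1}\leq\min\{2,e^{2u}\}$ for $0\leq u\leq1/2$.

Let $A$ be the union of the sets $\binom T2$ over all $a$-heavy $T$.

\mn
{\em Case} 1: $\binom T2\sub A$ for every $b$-heavy $T$. Take $S_K=A$. If $S_K\sub G$, then (P1) with $s=a$ and (P2) with $s=b$ give (I).

\medskip
In the remaining cases let $T$ be the lexicographically first $b$-heavy set with $\binom T2\not\sub A$, and put $B=A\cup\binom T2$. We will take $S_K$ to be $A$ or $B$. With either choice, if $S_K\sub G$ then (P1) with $s=b$ and (P2) with $s=a$ give
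\begin{equation}\label{both}
S_K\sub F_b(G)\sub F_{2b}(G)\qquad\text{and}\qquad z\leq\min\{2,e^{C/a}\}Z(G).
\end{equation}
So for (II) we need only make $(K,S_K)$ cheap.

\mn
{\em Case} 2: at least one of $A,B$ is nonempty and is neither a star nor complete. Let $S_K$ be the first of the two with this property. If $S_K\sub G$, then $(K,S_K)$ is cheap in $F_b(G)$ by (i).

\mn
{\em Case} 3: each of $A,B$ is empty, a star or complete. Here $A\neq\emptyset$, for otherwise $B=\binom T2$ would be nonempty and would miss a vertex of $K$. As $A$ is properly contained in $B$, it follows that $A$ is a star, say with center $v$, and $B$ is complete.

If $v$ is a hub of $F_{2b}(G^K)$, take $S_K=B$. Then $S_K\sub G$ means $G=G^K$, so $(K,S_K)$ is cheap in $F_{2b}(G)$ by (iii).

If $v$ is not a hub of $F_{2b}(G^K)$, take $S_K=A$. When $S_K\sub G$, \eqref{both} gives $Z(G)/b\geq z/(2b)$, so $F_b(G)\sub F_{2b}(G^K)$. Thus $v$ is not a hub of $F_b(G)$, and $(K,S_K)$ is cheap in $F_b(G)$ by (ii).

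\medskip
In every case the choice of $S_K$ used only $K$ and $G^K$, as required.\qed

\section{Proof of Theorem \ref{lower}}\label{Plower}

Now $k\geq2$, and implied constants may also depend on $\eta$. Let $j=\lceil(1+\eta)\mu\rceil$. Then $j=O(M^{k/2})$ and, by hypothesis, $j\leq\binom nk$. We give one lower bound on $\Pr(X\geq j)$ for each term in the definition of $f$.

The first is the standard one (see \cite{Vu,JOR}). For $h=\min\{n,\lceil kj^{1/k}\rceil\}$ we have $\binom hk\geq j$ and $h^2=O(M)$. Requiring $[h]$ to span a complete graph gives
$$\Pr(X\geq j)\geq p^{\binom h2}\geq\exp[-O(M\log(1/p))].$$

For the second we thin a denser random graph. Let $D=2(1+\eta)$, $q=\min\{1,Dp\}$ and $Y=X(G(n,q))$. We claim that $\Pr(Y\geq j)=\Omega(1)$. This is clear if $q=1$. Otherwise $\E Y=D^r\mu\geq2(1+\eta)\mu$. Sorting pairs of cliques by their number $i$ of common vertices, and using $nq^{(k-1)/2}\geq1$, we also have
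$$\frac{\E Y^2}{(\E Y)^2}\leq1+\sum_{i=2}^kO\big((nq^{(i-1)/2})^{-i}\big)=O(1).$$
The claim now follows from the Paley--Zygmund inequality, $\Pr(Y\geq\E Y/2)\geq(\E Y)^2/(4\E Y^2)$.

Generate $G(n,p)$ by keeping each edge of $G(n,q)$ independently with probability $p/q\geq1/D$. Any $j$ cliques use at most $rj$ edges, so
$$\Pr(X\geq j)\geq D^{-rj}\Pr(Y\geq j)\geq\exp[-O(M^{k/2})].$$
The larger of the two bounds is the one asserted.\qed

\section{Concluding Remarks}\label{CR}

As observed in \cite{DK}, larger deviations can be bounded by adding vertices. Given $\tau\geq1$, let $n'\geq n$ be the largest integer with $\binom{n'}k\leq\tau\binom nk$, so that $n'=\Omega_k(n\tau^{1/k})$. Viewing $G(n,p)$ as a subgraph of $G(n',p)$ and applying Theorem \ref{upper} to the latter gives
$$\Pr(\xi_H\geq2\tau\E\xi_H)\leq\exp[-\Omega_k(f(k,n\tau^{1/k},p))].$$

For $H\neq K_k$ the exponent in Theorem \ref{upper} is often not the true one, and the general formula conjectured in \cite{DK} was disproved by \v{S}ileikis and Warnke \cite{SW}. The identity \eqref{plant} has an analogue for every $H$. What is special about cliques appears in Case 3 of Section \ref{Pchoose}: if two distinct cliques share an edge, then their common edges form a graph on which the constant fractional matching can be improved. This already fails for 4-cycles, two of which may share a path of length two, so an extension of the argument to all regular graphs would need a further idea.

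\end{document}
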